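\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ga}{\mathbb{G}_\mathrm{a}}
\newcommand{\Gm}{\mathbb{G}_\mathrm{m}}
\newcommand{\ZT}{\bZ[T]}
\newcommand{\et}{\quad\mbox{and}\quad}

\begin{document}

\title[A short proof of Roy's small value estimates]
{A short proof of Roy's small value estimates for the additive group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the six small value
estimates of D.~Roy for the additive group. For the points $i\xi$,
and for the points $i_1\xi+i_2r$ with $r$ rational, it also yields
the best possible exponent.
\end{abstract}

\maketitle

\section{Introduction}
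\label{sec:intro}

Gel'fond's criterion \cite{G} limits how small the values of a
sequence of integer polynomials can be at a transcendental number.
The auxiliary polynomials of transcendence theory are small at many
points of an algebraic group, often together with many derivatives,
and a \emph{small value estimate} is a criterion that uses all of
this information. Roy showed in \cite{R2001} that Schanuel's
conjecture is equivalent to such a statement for $\Ga\times\Gm$.

Derivatives at a single point were treated by Laurent and Roy
\cite{LR}. Roy then studied large sets of points of $\Ga$ in
\cite{R} and of $\Gm$ in \cite{R2008}; for results in dimension two,
see \cite{R2013,NR}. Our purpose is to give a simpler proof of the
main theorem of \cite{R}, which we obtain in the stronger form below.
Here $P^{[j]}=P^{(j)}/j!$, and the height $H(P)$ is the largest
absolute value of the coefficients of $P$ divided by their gcd.

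\begin{theorem}
\label{thm:main}
Fix a transcendental number $\xi\in\bC$ and real numbers
$\nu>\beta>1$ and $\sigma,\tau\ge0$. For each large integer $n$, let
$P_n\in\ZT$ be non-zero, with $\deg(P_n)\le n$ and
$H(P_n)\le\exp(n^\beta)$. Then the inequality
\begin{equation}
\label{eq:main}
 \max\big\{|P_n^{[j]}(x)|\,;\ x\in E_n,\ 0\le j<n^\tau\big\}
 >\exp(-n^\nu)
\end{equation}
holds for infinitely many $n$ in each of the following cases, where
$r\in\bQ\setminus\{0\}$ and $\eta\in\bC$ are fixed, and where
$i,i_1,i_2$ run through the integers of $[0,n^\sigma]$.
\begin{enumerate}
\item[1)] $E_n=\{\xi+ir\}$ and $\nu>1+\beta-\sigma-\tau$.
\item[2)] $E_n=\{r^i\xi\}$, $0<r\neq1$, $\beta>1+\sigma$ and
          $\nu>1+\beta-\sigma-\tau$.
\item[3)] $E_n=\{i\xi\}$ and $\nu>1+\beta-\sigma-\tau$.
\item[4)] $E_n=\{i_1\xi+i_2r\}$ and $\nu>1+\beta-2\sigma-\tau$.
\item[5)] $E_n=\{i_1\xi+i_2\eta\}$ and $\nu>1+\beta-\sigma-\tau$.
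\item[6)] $E_n=\{i\xi+\eta\}$, $\tau=0$ and $\nu>3+\beta-3\sigma$.
\end{enumerate}
\end{theorem}

Each part contains the part of \cite[Theorem 1.1]{R} with the same
number. Indeed, in 1) to 4), Roy assumes $c\sigma+\tau<1$ and
$\nu>1+\beta-c\sigma-\tau$ with $c=1$, $1$, $3/4$ and $4/3$
respectively. In 5), he has the same bound on $\nu$, with
$(3/2)\sigma+\tau<1$ and restrictions on $\eta$. In 6), he assumes
$\sigma<1$ and $\nu>3+\beta-(11/4)\sigma$. In every case his
hypotheses force $\nu>\beta$ and imply ours. He also allows
$j=n^\tau$ in 1) to 5), which can only increase the maximum.

The box principle \cite[Proposition A.1]{R} shows that the bounds on
$\nu$ in 3) and 4) cannot be lowered when $\sigma+\tau<1$ and
$2\sigma+\tau<1$ respectively. Thus the gaps of $\sigma/4$ and
$2\sigma/3$ noted in \cite{R} are closed; this appears to be new. We
make no claim of optimality for 5) and 6).

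Parts 1) to 5) all come from one statement. Let $\cL$ be the group of
maps $\lambda(T)=(aT+b)/c$, where $a,b,c$ are integers with $a,c>0$
and $\gcd(a,b,c)=1$. Put $H(\lambda)=\max(a,|b|,c)$ and
\[
 \cL_n=\big\{\lambda\in\cL\,;\ 2H(\lambda)\le\exp(n^{\beta-1})\big\}.
\]
The \emph{quotient} of a pair $(\lambda,\mu)\in\cL^2$ is
$\mu\circ\lambda^{-1}$. A \emph{grid} of dimension $k$ is a non-empty
finite set $\Lambda\subset\cL$ identified, by some bijection, with a
Cartesian product $\Omega_1\times\cdots\times\Omega_k$. An
\emph{$i$-pair} is a pair $(\lambda,\mu)\in\Lambda^2$ whose members
have the same coordinates, except possibly the $i$-th. The
\emph{redundancy} of the grid is
\[
 N(\Lambda)=\min_{1\le i\le k}\
 \frac{\text{number of $i$-pairs}}
      {\text{number of distinct quotients of $i$-pairs}}.
\]
A pair is determined by its quotient and either of its members, so
$1\le N(\Lambda)\le|\Lambda|$.

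\begin{theorem}
\label{thm:grid}
Let $\xi,\beta,\tau,\nu$ and $(P_n)$ be as in Theorem \ref{thm:main}.
Fix an integer $k\ge1$ and a real number $\kappa$ with
$\nu>1+\beta-\kappa-\tau$. For each large $n$, let
$\Lambda_n\subseteq\cL_n$ be a grid of dimension $k$ with
$N(\Lambda_n)\ge n^\kappa$, and put
$E_n=\{\lambda(\xi)\,;\,\lambda\in\Lambda_n\}$. Then \eqref{eq:main}
holds for infinitely many $n$.
\end{theorem}

The simplification comes from following individual roots of $P_n$
instead of the gcd of its transforms. This removes the need for the
determinant estimates of \cite[\S3]{R}, for the combinatorics in
$\bZ^s$ and the gcd theorem of \cite[\S\S6--8]{R}, and for the
Zarankiewicz-type argument of \cite[\S\S9--10]{R}. We prepare the
tools in \S\S\ref{sec:prelim}--\ref{sec:roots}, prove Theorem
\ref{thm:grid} in \S\ref{sec:general}, deduce 1) to 5) in
\S\ref{sec:grids}, and prove 6) in \S\ref{sec:higher}.

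The proof uses no result of \cite{R}, but it keeps several of Roy's
ideas: comparing a polynomial with its rational affine transforms,
the bounds of \S\ref{sec:trans}, dilating by primes, treating close
pairs of points separately, and eliminating $\eta$ by a resultant.
Lemma \ref{lem:liouville} is a classical inequality of Liouville
type. Nguyen and Roy \cite[\S4]{NR} use an analogue in dimension two
to sharpen a small value estimate. Step 4 of \S\ref{sec:general} is
the standard canonical path argument (see \cite{JS}), and the passage
from frequent local agreement to global agreement is in the spirit of
the linearity test of \cite{BLR}.

\medskip\noindent\textbf{Sketch of proof of 3).} Take $\tau=0$ and
suppose that $P_n$ is small on $E_n$. A discriminant estimate shows
that, for most $a$, a single root $a\theta_a$ of $P_n$ accounts for
much of the smallness of $P_n(a\xi)$. The same estimate for a
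resultant shows that, for given primes $p$ and $p'$, we have
$\theta_{ap}=\theta_{ap'}$ with $O(n^{1+\beta-\nu})$ exceptions. Now
let $a$ run through products of $k$ primes of size about
$n^{\sigma/k}$. One passes from any such product to any other by
changing one prime at a time, and if $k$ is large, most of these
paths meet no exception. So half of the $\theta_a$ are equal to one
number $\theta$. Since $P_n$ vanishes at many multiples of $\theta$,
this number has small degree and height. It is then too close to
$\xi$ for Gel'fond's criterion.

\section{Notation and preliminaries}
\label{sec:prelim}

From now on, $\xi,\beta,\sigma,\tau,\nu$ and $(P_n)$ are as in the
first two sentences of Theorem \ref{thm:main}. We write $[x]$ for the
integer part of $x$, and $\log^+x=\max(0,\log x)$.

Let $F\in\bC[T]$ be non-zero, with degree $d$ and leading coefficient
$a$. We denote by $Z(F)$ the multiset of its roots, so that sums and
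products over $Z(F)$ count multiplicities. The Mahler measure
$M(F)=|a|\prod_{\alpha\in Z(F)}\max(1,|\alpha|)$ is multiplicative.
If $\|F\|$ is the largest absolute value of a coefficient of $F$, then
$2^{-d}\|F\|\le M(F)\le(d+1)\|F\|$ (see \cite[\S1.6]{BG}).

For $n\ge1$, we define the \emph{size} of a non-zero $F\in\ZT$ by
\[
 s_n(F)=\frac{\deg(F)}{n}+\frac{\log M(F)}{n^\beta}.
\]
It is non-negative and satisfies $s_n(FG)=s_n(F)+s_n(G)$. The size
$s_n(\theta)$ of an algebraic number $\theta$ is that of its
irreducible polynomial in $\ZT$. By Gauss's lemma,
$1/n\le s_n(\theta)\le s_n(F)$ for every root $\theta$ of $F$.

Dividing $P_n$ by the gcd of its coefficients does not increase the
left side of \eqref{eq:main}. We may therefore assume that
$\|P_n\|\le\exp(n^\beta)$, and so
\[
 \log M(P_n)\le2n^\beta \et s_n(P_n)\le3.
\]

\begin{lemma}
\label{lem:liouville}
Any non-zero $F,G\in\ZT$, coprime or not, satisfy
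\[
 \sum_{\substack{\alpha\in Z(F),\ \alpha'\in Z(G)\\ \alpha\neq\alpha'}}
 \log^+\frac{1}{|\alpha-\alpha'|}
 \le n^{1+\beta}s_n(F)s_n(G).
\]
\end{lemma}

\begin{proof}
Both sides are additive with respect to factorizations of $F$ and of
$G$, and the left side vanishes if $F$ or $G$ is constant. So we may
assume that $F$ and $G$ are irreducible in $\ZT$, with degrees
$f,g\ge1$ and leading coefficients $a,b>0$. Then
$a^gb^f\prod_{\alpha\neq\alpha'}(\alpha-\alpha')$ is a non-zero
integer: it is the resultant of $F$ and $G$ if $F\neq G$, and
$\pm a^2$ times the discriminant of $F$ if $F=G$. Hence the sum in
the lemma is at most
\[
 g\log a+f\log b+\sum_{\alpha\neq\alpha'}\log^+|\alpha-\alpha'|.
\]
As $|\alpha-\alpha'|\le2\max(1,|\alpha|)\max(1,|\alpha'|)$, this is
at most
\[
 g\log M(F)+f\log M(G)+fg\log2\le n^{1+\beta}s_n(F)s_n(G).
 \qedhere
\]
\end{proof}

The next lemma is a form of Gel'fond's criterion, with degree and
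height separated as in the work of Brownawell \cite{Br} and
Waldschmidt \cite{W}.

\begin{lemma}
\label{lem:gelfond}
Let $c>0$. There is no sequence of algebraic numbers $\theta_n$,
defined for all large $n$, such that
\[
 s_n(\theta_n)=o(n^{\nu-1-\beta})
 \et
 |\xi-\theta_n|\le\exp\big(-cn^\nu s_n(\theta_n)\big).
\]
\end{lemma}

\begin{proof}
Such a sequence tends to $\xi$, because
$n^\nu s_n(\theta_n)\ge n^{\nu-1}$. As $\xi$ is transcendental, there
are arbitrarily large $n$ with $\theta_n\neq\theta_{n+1}$. For such
$n$, let $s$ be the smaller and $s'$ the larger of $s_n(\theta_n)$
and $s_n(\theta_{n+1})$. Since
$s_n(\theta_{n+1})\le2s_{n+1}(\theta_{n+1})$ for large $n$, we have
$s'=o(n^{\nu-1-\beta})$ and
$|\theta_n-\theta_{n+1}|\le2\exp(-cn^\nu s/2)$. Lemma
\ref{lem:liouville} then gives
\[
 cn^\nu s/2-\log2\le n^{1+\beta}ss'=o(n^\nu s),
\]
which is impossible since $n^\nu s\ge n^{\nu-1}\to\infty$.
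\end{proof}

\section{Estimates for affine transforms}
\label{sec:trans}

The two lemmas of this section are variants of those of
\cite[\S4]{R}. For $\lambda(T)=(aT+b)/c$ in $\cL$ and a non-zero
$F\in\ZT$ of degree $d$, put
\[
 F^\lambda(T)=c^dF(\lambda(T))\in\ZT,
 \quad\text{so that}\quad
 Z(F^\lambda)=\lambda^{-1}(Z(F)).
\]
Since $\lambda^{-1}(T)=(cT-b)/a$, the set $\cL_n$ is stable under
inversion.

\begin{lemma}
\label{lem:size}
If $\lambda\in\cL_n$, then $s_n(F^\lambda)\le2s_n(F)$.
\end{lemma}

\begin{proof}
Each factor $T-\alpha$ of $F$ is replaced by $aT+b-c\alpha$, whose
Mahler measure is at most $2H(\lambda)\max(1,|\alpha|)$. So
$\log M(F^\lambda)\le\log M(F)+dn^{\beta-1}$, while the degree is
unchanged.
\end{proof}

\begin{lemma}
\label{lem:zero}
Let $\Lambda\subseteq\cL_n$, and let $\theta$ be an algebraic number
whose images $\lambda(\theta)$, $\lambda\in\Lambda$, are distinct. If
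$m_\lambda$ denotes the multiplicity of $\theta$ as a root of
$F^\lambda$, then
\[
 s_n(\theta)\sum_{\lambda\in\Lambda}m_\lambda\le2s_n(F).
\]
\end{lemma}

\begin{proof}
We first check that no two of the images are conjugate over $\bQ$.
Otherwise some $g\in\cL$ sends an algebraic number $z$ to a conjugate
$g(z)\neq z$. Having rational coefficients, $g$ then preserves the
finite set of conjugates of $z$. But if $u>0$ is the slope of $g$,
the iterates $g^\ell(z)=z+(1+u+\cdots+u^{\ell-1})(g(z)-z)$ are all
distinct, a contradiction.

Let $R_\lambda$ be the irreducible polynomial of $\lambda(\theta)$ in
$\ZT$. By the above, $\prod R_\lambda^{m_\lambda}$ divides $F$ in
$\ZT$, so $\sum m_\lambda s_n(R_\lambda)\le s_n(F)$. As $\theta$ is a
root of $(R_\lambda)^\lambda$, Lemma \ref{lem:size} gives
$s_n(\theta)\le2s_n(R_\lambda)$ for each $\lambda$.
\end{proof}

\section{Estimates for the roots close to $\xi$}
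\label{sec:roots}

Fix an integer $t\ge1$ and real numbers $W>0$ and $0<\rho\le1$. For
an algebraic number $\alpha$ and non-zero $F,G\in\ZT$, put
\[
 v(\alpha)=\log^+\frac{\rho}{|\xi-\alpha|}
 \et
 I(F,G)=
 \sum_{\substack{\alpha\in Z(F),\ \alpha'\in Z(G)\\ \alpha\neq\alpha'}}
 \min\big(v(\alpha),v(\alpha')\big).
\]
We call a root $\theta$ of $F$ \emph{heavy} if its multiplicity $m$
satisfies
\[
 m\ge t/2 \et m\,v(\theta)\ge W.
\]

\begin{proposition}
\label{prop:heavy}
Let $F,G\in\ZT$ be non-zero, of degree at most $n$.
\begin{enumerate}
\item[a)] If some heavy root of $F$ differs from some heavy root of
$G$, then $I(F,G)\ge tW/2$.
\item[b)] If $|F^{[j]}(\xi)|\le\frac12(\rho/2)^ne^{-2W}$ for
$0\le j<t$, and if $F$ has no heavy root, then $I(F,F)\ge tW/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
a) Two such roots $\theta,\theta'$, with multiplicities $m,m'$,
contribute $mm'\min(v(\theta),v(\theta'))\ge tW/2$ to $I(F,G)$.

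b) Write $F=a(T-\alpha_1)\cdots(T-\alpha_d)$, with the roots ordered
by increasing distance to $\xi$. Since $|F^{[d]}(\xi)|=|a|\ge1$, we
have $d\ge t$. Put $u_i=\min(v(\alpha_i),v(\alpha_t))$. We claim that
\begin{equation}
\label{eq:mass}
 u_1+\cdots+u_d\ge2W.
\end{equation}
Let $Q=a\prod_{i\ge t}(T-\alpha_i)$ and
$F_0=\sum_{j<t}F^{[j]}(\xi)(T-\xi)^j$. As $Q(\xi)\neq0$, the Taylor
series of $F_0/Q$ and $F/Q$ at $\xi$ agree up to order $t-1$. Since
$F/Q$ is a monic polynomial of degree $t-1$, the coefficient of
$(T-\xi)^{t-1}$ in both is $1$. On the closed disc with centre $\xi$
and radius
\[
 \delta=\tfrac12\min(\rho,|\xi-\alpha_t|)=(\rho/2)e^{-u_t}\le\tfrac12,
\]
we have $|F_0(z)|\le(\rho/2)^ne^{-2W}$, and
$|z-\alpha_i|\ge|\xi-\alpha_i|/2\ge(\rho/2)e^{-u_i}$ for $i\ge t$. As
$u_1=\cdots=u_t$, Cauchy's inequality for this coefficient gives
\[
 1\le\delta^{1-t}\max_{|z-\xi|=\delta}\left|\frac{F_0(z)}{Q(z)}\right|
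 \le(\rho/2)^{n-d}\exp(u_1+\cdots+u_d-2W),
\]
which proves \eqref{eq:mass}.

At most one number $\theta$ occurs more than $t/2$ times among
$\alpha_1,\dots,\alpha_t$. If there is one, discard all indices
$i\le d$ with $\alpha_i=\theta$. Since $\theta$ is not heavy, they
contribute less than $W$ to the sum \eqref{eq:mass}. In either case,
the remaining indices contribute at least $W$. For each remaining
$i$, there are at least $t/2$ indices $j\le t$ with
$\alpha_j\neq\alpha_i$, and they satisfy
$\min(v(\alpha_i),v(\alpha_j))\ge u_i$. Hence $I(F,F)\ge tW/2$.
\end{proof}

\section{A general small value estimate}
\label{sec:general}

\begin{proof}[Proof of Theorem \ref{thm:grid}]
Assume that \eqref{eq:main} fails for all large $n$. For each large
$n$, we will find an algebraic number $\theta$ with
\begin{equation}
\label{eq:goal}
 s_n(\theta)\le\max\big(3n^{-1},\,24n^{-\kappa-\tau}\big)
 \et
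 |\xi-\theta|\le\exp\big(-n^\nu s_n(\theta)/48\big).
\end{equation}
Since $-1$ and $-\kappa-\tau$ are both smaller than $\nu-1-\beta$,
this will contradict Lemma \ref{lem:gelfond}.

Write $P=P_n$, $\Lambda=\Lambda_n$, $N=N(\Lambda)$ and
$X=\exp(n^{\beta-1})$. We use the notation of \S\ref{sec:roots} with
\[
 t=\lceil n^\tau\rceil,\quad W=n^\nu/4 \et \rho=e^{-W/n}.
\]
Thus $|P^{[j]}(\lambda(\xi))|\le e^{-4W}$ for $\lambda\in\Lambda$ and
$0\le j<t$. We have $X\ge2$ and, since $\nu>\beta$, we may assume
that $X^6\rho\le1$. Let $B$ be the open disc with centre $\xi$ and
radius $\rho$. For $\lambda\in\Lambda$, the slope of $\lambda$ is at
most $X/2$, so the disc $\lambda(B)$ has radius at most $X\rho/2$.

\medskip\noindent\emph{Step 1. Reduction to disjoint discs.}
Suppose that $\lambda(B)$ meets $\mu(B)$ for two distinct
$\lambda,\mu\in\Lambda$. Then $|\lambda(\xi)-\mu(\xi)|\le X\rho$.
Multiplying $\lambda(T)-\mu(T)$ by the two denominators, we get a
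non-zero polynomial $uT+w\in\ZT$ with $|u|,|w|\le X^2$ and
\[
 |u\xi+w|\le X^3\rho\le\rho^{1/2}=\exp(-n^{\nu-1}/8)<1.
\]
This forces $u\neq0$. The number $\theta=-w/u$ has
$s_n(\theta)\le3/n$ and $|\xi-\theta|\le\exp(-n^{\nu-1}/8)$, so it
satisfies \eqref{eq:goal}. From now on, we assume that the discs
$\lambda(B)$ are pairwise disjoint.

\medskip\noindent\emph{Step 2. Pairs with a given quotient.}
We claim that, for each $g\in\cL$,
\begin{equation}
\label{eq:sum}
 \sum_{\substack{(\lambda,\mu)\in\Lambda^2\\ \mu\circ\lambda^{-1}=g}}
 I(P^\lambda,P^\mu)\le36\,n^{1+\beta}.
\end{equation}
We may assume that some pair $(\lambda,\mu)$ occurs in the sum. We
use it to define $G=(P^\mu)^{\lambda^{-1}}$. Then
$Z(G)=g^{-1}(Z(P))$, and Lemma \ref{lem:size} gives
$s_n(G)\le4s_n(P)\le12$.

For every pair $(\lambda,\mu)$ in the sum, $\lambda$ maps the
multiset $Z(P^\lambda)$ onto $Z(P)$, and $Z(P^\mu)$ onto $Z(G)$. If
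$(\alpha,\alpha')$ contributes a term $w>0$ to $I(P^\lambda,P^\mu)$,
then $\alpha$ and $\alpha'$ are within $\rho e^{-w}$ of $\xi$. So
$\lambda(\alpha)$ and $\lambda(\alpha')$ lie in $\lambda(B)$, and
\[
 0<|\lambda(\alpha)-\lambda(\alpha')|\le X\rho e^{-w}\le e^{-w}.
\]
Thus $(\lambda(\alpha),\lambda(\alpha'))$ contributes at least $w$ to
the sum of Lemma \ref{lem:liouville} for $P$ and $G$. Different pairs
in \eqref{eq:sum} have different $\lambda$, and the discs
$\lambda(B)$ are disjoint, so no term of that sum is used twice. The
lemma now gives \eqref{eq:sum}.

\medskip\noindent\emph{Step 3. Few pairs are bad.}
For $\lambda(T)=(aT+b)/c$ in $\Lambda$ and $0\le j<t$, we have
\[
 |(P^\lambda)^{[j]}(\xi)|
 =a^jc^{\deg(P)-j}|P^{[j]}(\lambda(\xi))|
 \le X^ne^{-4W}\le\tfrac12(\rho/2)^ne^{-2W},
\]
because $2^{n+1}X^n\le X^{3n}\le\rho^{-n}=e^W$. So each $P^\lambda$
satisfies the bound required in Proposition \ref{prop:heavy} b).

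Choose a heavy root $\theta_\lambda$ of $P^\lambda$ whenever there is
one. Call a pair $(\lambda,\mu)\in\Lambda^2$ \emph{good} if
$\theta_\lambda$ and $\theta_\mu$ exist and are equal, and \emph{bad}
otherwise. By Proposition \ref{prop:heavy}, every bad pair satisfies
\[
 I(P^\lambda,P^\lambda)+I(P^\mu,P^\mu)+I(P^\lambda,P^\mu)\ge tW/2.
\]
Sum this over the bad pairs with a given quotient $g$, and apply
\eqref{eq:sum} to the identity and to $g$. It follows that the number
of these pairs is at most $K=216\,n^{1+\beta}/(tW)$. By the
definition of $N$, the proportion of bad pairs among the $i$-pairs is
therefore at most
\[
 \frac KN\le864\,n^{1+\beta-\kappa-\tau-\nu}\le\frac1{2k}
 \qquad(1\le i\le k),
\]
provided that $n$ is large.

\medskip\noindent\emph{Step 4. A common heavy root.}
Pick $\lambda$ and $\mu$ independently and uniformly in $\Lambda$.
For $0\le i\le k$, let $\lambda_i\in\Lambda$ take its first $i$
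coordinates from $\mu$ and the others from $\lambda$. Then
$\lambda_0=\lambda$, $\lambda_k=\mu$, and $(\lambda_{i-1},\lambda_i)$
is uniformly distributed among the $i$-pairs. With probability at
least $1/2$, these $k$ pairs are all good, and then $(\lambda,\mu)$
is good. Hence some $\lambda$ forms a good pair with at least
$|\Lambda|/2\ge N/2$ elements $\mu$. The number
$\theta=\theta_\lambda$ is a heavy root of $P^\mu$ for all these
$\mu$.

\medskip\noindent\emph{Step 5. Conclusion.}
Let $m$ be the least multiplicity of $\theta$ in these polynomials
$P^\mu$. Since $v(\theta)>0$, we have $\theta\in B$, so the numbers
$\mu(\theta)$ are distinct. Lemma \ref{lem:zero} gives
$m\,s_n(\theta)\le12/N$. As $m\ge t/2$, $m\,v(\theta)\ge W$ and
$N\ge1$, we conclude that
\[
 s_n(\theta)\le\frac{24}{Nt}\le24n^{-\kappa-\tau}
 \et
 -\log|\xi-\theta|\ge v(\theta)\ge\frac Wm
 \ge\frac{n^\nu s_n(\theta)}{48}.
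\]
This is \eqref{eq:goal}.
\end{proof}

\section{Values of polynomials at translates and multiples of $\xi$}
\label{sec:grids}

To prove the first five parts of Theorem \ref{thm:main}, it remains
to exhibit suitable grids.

\begin{proof}[Proof of Theorem \ref{thm:main}, parts 1) and 2)]
Let $g(T)=T+r$ in part 1) and $g(T)=rT$ in part 2). The iterates
$g^i$ with $0\le i\le n^\sigma$ are distinct and form a grid
$\Lambda_n$ of dimension $1$. It has $|\Lambda_n|^2$ pairs and
$2|\Lambda_n|-1$ quotients, so $N(\Lambda_n)\ge n^\sigma/2$.
Moreover, $\log H(g^i)$ is $O(\log n)$ in part 1), and $O(n^\sigma)$
in part 2), where $\sigma<\beta-1$. Thus $\Lambda_n\subseteq\cL_n$
for large $n$. Theorem \ref{thm:grid} applies with any
$\kappa<\sigma$ close enough to $\sigma$.
\end{proof}

\begin{proposition}
\label{prop:grids}
Fix an integer $k\ge1$ and $r\in\bQ\setminus\{0\}$. For each large
real number $q$, there exist
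\begin{enumerate}
\item[a)] a grid of dimension $k$ and redundancy at least $q^{k-3}$,
made of maps $aT$,
\item[b)] a grid of dimension $k+1$ and redundancy at least
$q^{2k-4}$, made of maps $aT+br$,
\end{enumerate}
where $a$ and $b$ are integers with $1\le a\le q^k$ and
$0\le b\le q^k$.
\end{proposition}

\begin{proof}
By the prime number theorem, the interval $(q/2,q]$ contains disjoint
sets of primes $\Omega_1,\dots,\Omega_k$, each with $q^{1-o(1)}$
elements. Unique factorization identifies
$\Omega_1\times\cdots\times\Omega_k$ with the set $A$ of products
$p_1\cdots p_k$ with $p_i\in\Omega_i$. We have $|A|=q^{k-o(1)}$ and
$A\subset[y,q^k]$, where $y=(q/2)^k$.

a) Take the maps $aT$ with $a\in A$. For each $i$, the number of
$i$-pairs is at least $|A|$. Their quotients have the form $(p'/p)T$
with $p,p'\in\Omega_i$, so there are at most $q^2$ quotients.

b) Put $\Omega_{k+1}=\{0,1,\dots,[y]\}$, and attach to
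$(a,\ell)\in A\times\Omega_{k+1}$ the map
\[
 aT+br \quad\text{with}\quad b=[a\ell/y].
\]
Here $0\le b\le a$, and these maps are distinct because $a/y\ge1$.

Let $i\le k$. The number of $i$-pairs is at least
$|A|y=q^{2k-o(1)}$. In an $i$-pair $(aT+br,\,a'T+b'r)$, both maps
have the same $\ell$, and $pa'=p'a$ for some $p,p'\in\Omega_i$. The
quotient is
\[
 \frac{p'T+(pb'-p'b)r}{p}.
\]
The integers $pb'$ and $p'b$ both lie in $(x-q,x]$, where
$x=pa'\ell/y=p'a\ell/y$. So $|pb'-p'b|<q$, and there are $O(q^3)$
quotients.

Finally, the number of $(k+1)$-pairs is at least
$|A|y^2=q^{3k-o(1)}$. Their quotients are translations $T+(b'-b)r$,
and there are $O(q^k)$ of these. The redundancy is thus at least
$q^{2k-3-o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, parts 3), 4) and 5)]
Part 5) follows from 3) by taking $i_2=0$. For 3) and 4) with
$\sigma=0$, we have $\xi\in E_n$, and we apply Theorem \ref{thm:grid}
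with $\Lambda_n=\{\mathrm{id}\}$ and $\kappa=0$.

If $\sigma>0$, we use the grids of Proposition \ref{prop:grids} with
$q=n^{\sigma/k}$. Their elements send $\xi$ into $E_n$ and have
height $O(n^\sigma)$, so they lie in $\cL_n$ for large $n$. The
redundancy is at least $n^\kappa$, where $\kappa=(1-3/k)\sigma$ in
part 3) and $\kappa=(2-4/k)\sigma$ in part 4). For a large enough
fixed $k$, we have $\nu>1+\beta-\kappa-\tau$, and Theorem
\ref{thm:grid} applies.
\end{proof}

\section{Higher transcendence degree}
\label{sec:higher}

Following \cite[\S11]{R}, we reduce 6) to 3) by passing to the
polynomial whose roots are the differences of the roots of $P_n$. We
estimate its derivatives directly from its factorization.

\begin{proposition}
\label{prop:diff}
Let $\eta\in\bC$, and assume that $\nu+\sigma>1+\beta$. If $n$ is
large and $|P_n(i\xi+\eta)|\le\exp(-n^\nu)$ for $0\le i\le n^\sigma$,
then there is a non-zero $R_n\in\ZT$ with $\deg(R_n)\le n^2$,
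$H(R_n)\le\exp(6n^{1+\beta})$ and
\[
 |R_n^{[j]}(i\xi)|\le\exp(-n^{\nu+\sigma}/9)
 \qquad(0\le i,j\le n^\sigma/4).
\]
\end{proposition}

\begin{proof}
Let $d$ be the degree and $a$ the leading coefficient of $P=P_n$. Put
\[
 R_n(T)=a^{2d}\prod_{\alpha,\alpha'\in Z(P)}(T+\alpha-\alpha').
\]
This is the resultant in $Y$ of $P(Y)$ and $P(Y+T)$, so it lies in
$\ZT$. It has degree $d^2$ and satisfies
$M(R_n)\le2^{d^2}M(P)^{2d}\le\exp(5n^{1+\beta})$, which gives the
bound on its height.

Put $\rho=\min(1,|\xi|)/2$. For each integer $h$ with
$0\le h\le n^\sigma$, let $Z_h$ be the multiset of roots of $P$ in
the open disc with centre $x_h=h\xi+\eta$ and radius $\rho$. These
discs are disjoint. For $\alpha\in Z_h$, put
$w(\alpha)=\log(\rho/|x_h-\alpha|)\in(0,\infty]$. Since
$|P(x_h)|\ge\rho^n\exp(-\sum_{\alpha\in Z_h}w(\alpha))$, we have
$\sum_{\alpha\in Z_h}w(\alpha)\ge n^\nu/2$ for large $n$.

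Fix integers $i,j\in[0,n^\sigma/4]$. For $0\le h\le n^\sigma/2$, call
the factors of $R_n$ indexed by $Z_h\times Z_{h+i}$ a \emph{block}.
There are at least $n^\sigma/2$ blocks, and they are disjoint. Since
$i\xi=x_{h+i}-x_h$ and $2\rho\le1$, each factor in a block satisfies
\[
 |i\xi+\alpha-\alpha'|\le|x_h-\alpha|+|x_{h+i}-\alpha'|
 \le\exp\big(-\min(w(\alpha),w(\alpha'))\big).
\]
The minimum is subadditive in each variable on $[0,\infty]$, so
\[
 \sum_{\alpha\in Z_h}\sum_{\alpha'\in Z_{h+i}}
 \min(w(\alpha),w(\alpha'))
 \ge\min\Big(\sum_{\alpha\in Z_h}w(\alpha),
             \sum_{\alpha'\in Z_{h+i}}w(\alpha')\Big)
 \ge\frac{n^\nu}{2}.
\]
Thus the product of the factors in any block has absolute value at
most $\exp(-n^\nu/2)$ at $i\xi$.

Now $R_n^{[j]}$ is a sum of at most $2^{d^2}$ terms, each obtained
from $R_n$ by deleting $j$ linear factors. In each term, at least
$n^\sigma/4$ blocks remain intact. The other factors, together with
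$a^{2d}$, contribute at most $(1+|i\xi|)^{d^2}M(R_n)$ at $i\xi$.
Hence
\[
 |R_n^{[j]}(i\xi)|
 \le(2+2|i\xi|)^{n^2}\exp\big(5n^{1+\beta}-n^{\nu+\sigma}/8\big).
\]
As $\nu+\sigma>1+\beta>2$, this gives the stated bound for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 6)]
If $\sigma=0$, then $E_n=\{\eta,\xi+\eta\}$ contains a transcendental
number. We apply Theorem \ref{thm:grid} to that number, with
$\Lambda_n=\{\mathrm{id}\}$ and $\kappa=0$.

Let $\sigma>0$, and assume that \eqref{eq:main} fails for all large
$n$. Adding $2\nu>2\beta$ to $\nu>3+\beta-3\sigma$ gives
$\nu+\sigma>1+\beta$, so Proposition \ref{prop:diff} applies. For a
small enough $\epsilon>0$, the numbers
\[
 \beta'=\frac{1+\beta}{2}+\epsilon,\qquad
 \sigma'=\tau'=\frac\sigma2-\epsilon,\qquad
 \nu'=\frac{\nu+\sigma}{2}-\epsilon
\]
satisfy $\sigma'>0$, $\nu'>\beta'>1$ and
\[
 \nu'-(1+\beta'-\sigma'-\tau')
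 =\frac{\nu-3-\beta+3\sigma}{2}-4\epsilon>0.
\]
For all large $n$, the polynomial $Q_n=R_{[\sqrt n]}$ has degree at
most $n$ and height at most $\exp(n^{\beta'})$, and satisfies
$|Q_n^{[j]}(i\xi)|\le\exp(-n^{\nu'})$ for $0\le i,j\le n^{\sigma'}$.
By part 3), no such sequence exists.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLR}
M.~Blum, M.~Luby and R.~Rubinfeld, Self-testing/correcting with
applications to numerical problems, \emph{J. Comput. System Sci.}
\textbf{47} (1993), 549--595.

\bibitem{BG}
E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine geometry},
Cambridge University Press, 2006.

\bibitem{Br}
W.~D.~Brownawell, Sequences of Diophantine approximations,
\emph{J. Number Theory} \textbf{6} (1974), 11--21.

\bibitem{G}
A.~O.~Gel'fond, \emph{Transcendental and algebraic numbers}, Dover,
New York, 1960.

\bibitem{JS}
M.~Jerrum and A.~Sinclair, Approximating the permanent,
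\emph{SIAM J. Comput.} \textbf{18} (1989), 1149--1178.

\bibitem{LR}
M.~Laurent and D.~Roy, Criteria of algebraic independence with
multiplicities and interpolation determinants, \emph{Trans. Amer.
Math. Soc.} \textbf{351} (1999), 1845--1870.

\bibitem{NR}
N.~A.~V.~Nguyen and D.~Roy, A small value estimate in dimension two
involving translations by rational points, \emph{Int. J. Number
Theory} \textbf{12} (2016); arXiv:1412.5163.

\bibitem{R2001}
D.~Roy, An arithmetic criterion for the values of the exponential
function, \emph{Acta Arith.} \textbf{97} (2001), 183--194.

\bibitem{R}
D.~Roy, Small value estimates for the additive group, \emph{Int. J.
Number Theory} \textbf{6} (2010), 919--956; arXiv:0708.2307 (whose
numbering we follow).

\bibitem{R2008}
D.~Roy, Small value estimates for the multiplicative group,
\emph{Acta Arith.} \textbf{135} (2008), 357--393; arXiv:1301.0668.

\bibitem{R2013}
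D.~Roy, A small value estimate for $\Ga\times\Gm$, \emph{Mathematika}
\textbf{59} (2013), 333--363; arXiv:1301.0663.

\bibitem{W}
M.~Waldschmidt, Solution du huiti\`eme probl\`eme de Schneider,
\emph{J. Number Theory} \textbf{5} (1973), 191--202.

\end{thebibliography}

\end{document}
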